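\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm (\roman{enumi})}}

\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\Di}{\mathcal D}
\newcommand{\Gi}{\mathcal G}
\newcommand{\Hi}{\mathcal H}
\newcommand{\Mi}{\mathcal M}
\newcommand{\Ri}{\mathcal R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Xb}{\mathbf X}
\newcommand{\Yb}{\mathbf Y}
\newcommand{\Sf}{S^\La_{\rm fin}}
\newcommand{\zero}{\underline 0}
\newcommand{\Ytop}{Y_{\rm top}}
\newcommand{\nuY}{\overline\nu_{\rm Y}}
\newcommand{\oY}{\overline Y}

\begin{document}

\title{Short proofs for the monotone dual\\ of an interacting particle system}
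\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Latz and Swart (2023) extended Gray's dual of a monotone particle system to infinite initial states. They showed that it is a Feller process with an upper invariant law and, for the cooperative contact process, that this law attracts all nontrivial homogeneous laws and that the survival probability is continuous in the supercritical regime. We give short proofs of these four theorems. Dual states are treated as monotone Boolean functions of finite configurations, and the upper invariant law is the law of the function that records which configurations survive. The last two theorems follow from one fact about the forward process: if it is alive at a late time, then it is likely to contain a translate of any given finite pattern. The argument also removes two technical assumptions from the general convergence theorem of Latz and Swart.
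\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{Monotone particle systems}

Fix a countable set $\La$ and a finite partially ordered set $S$ with least element $0$. The configuration space $S^\La$ carries the product topology and the product order, and $\zero$ is its least element. We write $|x|$ for the number of sites $i$ with $x(i)\neq0$, and $\Sf$ for the countable set of \emph{finite} configurations, those with $|x|<\infty$. The configuration $e^a_i$ has the value $a$ at $i$ and is zero elsewhere.

For a continuous map $m:S^\La\to S^\La$, let $\Di(m)$ be the set of sites $j$ such that $m(x)(j)\neq x(j)$ for some $x$. The map is \emph{local} if $\Di(m)$ is finite. Let $\Ri(m)$ be the set of pairs $(i,j)$ for which $m(x)(j)\neq m(x')(j)$ for some $x,x'$ that differ only at $i$. We consider the particle system with generator
\begin{equation}\label{gen}
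Gf(x)=\sum_{m\in\Gi}r_m\big\{f(m(x))-f(x)\big\},
\end{equation}
where $\Gi$ is a countable set of local maps and $r_m\geq0$. We may assume that $\Gi$ does not contain the identity. Our standing assumptions are those of \cite{LS23}:
\begin{gather}
\mbox{every $m\in\Gi$ is monotone and fixes $\zero$},\label{mon}\\[4pt]
\sup_{i\in\La}\sum_{m\in\Gi}r_m\Big(1_{\Di(m)}(i)+\big|\{j\neq i:(j,i)\in\Ri(m)\}\big|+\big|\{j\neq i:(i,j)\in\Ri(m)\}\big|\Big)<\infty.\label{sum}
\end{gather}

The main example is the \emph{cooperative contact process} with parameters $\alpha\in[0,1]$ and $\delta\geq0$. Here $S=\{0,1\}$, $\La=\Z^d$, and we write $e_i:=e^1_i$. There are three kinds of maps, each of which changes only the value at one site $j$:
\[
{\tt dth}_j:\ x(j)\mapsto0,\qquad
{\tt bra}_{ij}:\ x(j)\mapsto x(j)\vee x(i),\qquad
{\tt coop}_{ii'j}:\ x(j)\mapsto x(j)\vee\big(x(i)\wedge x(i')\big).
\]
At rate $\delta$, a site $j$ has a \emph{death event}, at which ${\tt dth}_j$ is applied. At rate one it has a \emph{birth event}: an ordered pair $(i,i')$ of distinct nearest neighbours of $j$ is chosen uniformly, and ${\tt coop}_{ii'j}$ is applied with probability $\alpha$ and ${\tt bra}_{ij}$ otherwise.

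Duals of monotone systems that need not be additive were introduced by Gray \cite{Gra86} and placed in a general framework by Sturm and Swart \cite{SS18}. In both papers the dual starts from a finite state. Latz and Swart \cite{LS23} removed this restriction. Their main results, Theorems 7, 10, 12 and 13 of \cite{LS23}, are Theorems \ref{T:dual}, \ref{T:upp}, \ref{T:hom} and \ref{T:cont} below. The purpose of this note is to prove them more simply. We state the results in this section and prove them in Section~\ref{S:proofs}.

\subsection{Graphical representations}

Let $\om$ be a Poisson point set on $\Gi\times\R$ in which the times of the map $m$ have intensity $r_m$. The only result about particle systems that we take from the literature is the standard construction of the forward process, see \cite[Chapter~4]{Swa26}.

\begin{theorem}[Poisson construction]\label{T:graph}
Almost surely, for all $s\in\R$ and $x\in S^\La$, there is exactly one cadlag path $(X_t)_{t\geq s}$ in $S^\La$ with $X_s=x$ such that for $t>s$
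\begin{equation}\label{evo}
X_t=m(X_{t-})\ \mbox{ if }(m,t)\in\om,\qquad X_t=X_{t-}\ \mbox{ if $\om$ has no point at time $t$}.
\end{equation}
The maps $\Xb_{s,t}:x\mapsto X_t$ are continuous and satisfy $\Xb_{t,u}\circ\Xb_{s,t}=\Xb_{s,u}$ for $s\leq t\leq u$. The process $(\Xb_{0,t}(x))_{t\geq0}$ is the Markov process with generator (\ref{gen}) started in $x$.
\end{theorem}

Uniqueness also holds on bounded time intervals, since a solution can always be continued. The map $\Xb_{s,t}$ depends only on the points of $\om$ with times in $(s,t]$, and its law depends only on $t-s$. The following routine facts are proved in Appendix~\ref{A:fin}.

\begin{lemma}[Finite systems]\label{L:fin}
Almost surely, the following hold for all $x,x'\in\Sf$.
\begin{enumerate}
\item For each $s$, the path $t\mapsto\Xb_{s,t}(x)$ stays in $\Sf$ and has finitely many jumps in each bounded interval.
\item For each $t$, the path $(-\infty,t]\ni s\mapsto\Xb_{s,t}(x)$ is right-continuous and piecewise constant, with finitely many jumps in each bounded interval.
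\item For all $s\leq t$, we have $\Xb_{s,t}(\zero)=\zero$, and $x\leq x'$ implies $\Xb_{s,t}(x)\leq\Xb_{s,t}(x')$.
\end{enumerate}
\end{lemma}

For $x\in\Sf$ we write $X^x_t:=\Xb_{0,t}(x)$, and we let $\tau^x:=\inf\{t\geq0:X^x_t=\zero\}$ be the extinction time.

\subsection{The dual process}

The dual state space $\Hi(\La)$ consists of all sets $Y\subset\Sf\setminus\{\zero\}$ whose elements are pairwise incomparable. The duality function is
\[
\psi(x,Y):=1_{\{y\leq x\text{ for some }y\in Y\}}\qquad\big(x\in S^\La,\ Y\in\Hi(\La)\big).
\]
We write $Y\leq Z$ if $\psi(\,\cdot\,,Y)\leq\psi(\,\cdot\,,Z)$. We give $\Hi(\La)$ the weakest topology in which $Y\mapsto\psi(x,Y)$ is continuous for each finite $x$. By Lemma~\ref{L:space} below, $\Hi(\La)$ is compact and metrisable, so this is the topology of \cite{LS23}. Its greatest element is
\[
\Ytop:=\big\{e^a_i:i\in\La,\ a\mbox{ minimal in }S\setminus\{0\}\big\}.
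\]

\begin{theorem}[Dual process]\label{T:dual}
Almost surely, for all $s\leq t$ there is a unique map $\Yb_{t,s}:\Hi(\La)\to\Hi(\La)$ such that
\begin{equation}\label{dual}
\psi\big(\Xb_{s,t}(x),Y\big)=\psi\big(x,\Yb_{t,s}(Y)\big)\qquad\big(x\in S^\La,\ Y\in\Hi(\La)\big).
\end{equation}
If $u\in\R$ and $Y_0$ is independent of $\om$, then $Y_t:=\Yb_{u,u-t}(Y_0)$ $(t\geq0)$ is a Feller process on $\Hi(\La)$ with transition kernels $Q_t(Y,\,\cdot\,):=\P[\Yb_{0,-t}(Y)\in\,\cdot\,]$. Its paths are left-continuous with right limits.
\end{theorem}

The process $(Y_t)_{t\geq0}$ is the \emph{monotone dual}. For laws on $\Hi(\La)$, the stochastic order $\nu\leq\nu'$ means that there is a coupling $(Y,Y')$ of $\nu$ and $\nu'$ with $Y\leq Y'$ a.s.

\begin{theorem}[Upper invariant law]\label{T:upp}
Let $\oY$ be the random element of $\Hi(\La)$ determined by
\begin{equation}\label{oY}
\psi(x,\oY)=1_{\{\tau^x=\infty\}}\qquad(x\in\Sf).
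\end{equation}
Its law $\nuY$ is invariant for the monotone dual, every invariant law $\nu$ satisfies $\nu\leq\nuY$, and $Q_t(\Ytop,\,\cdot\,)$ converges weakly to $\nuY$ as $t\to\infty$.
\end{theorem}

\subsection{Ergodicity of the dual process}\label{S:ergo}

Suppose that $\La$ is a group, with unit element $0$. Shifts act on configurations, dual states and local maps by
\[
(\sigma_ix)(j):=x(i^{-1}j),\qquad\sigma_iY:=\{\sigma_iy:y\in Y\},\qquad T_im:=\sigma_i\circ m\circ\sigma_i^{-1}.
\]
The rates are \emph{translation invariant} if $T_im\in\Gi$ and $r_{T_im}=r_m$ for all $i\in\La$ and $m\in\Gi$. A law on $\Hi(\La)$ is \emph{homogeneous} if it is preserved by all $\sigma_i$, and \emph{nontrivial} if it gives no mass to $Y=\emptyset$.

\begin{theorem}[Homogeneous initial laws]\label{T:hom}
For the cooperative contact process with $(\alpha,\delta)\neq(1,0)$, the monotone dual started in any nontrivial homogeneous law converges in law to $\nuY$ as $t\to\infty$.
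\end{theorem}

Let $\theta(\alpha,\delta):=\P[\tau^{e_0}=\infty]$ be the survival probability of the cooperative contact process.

\begin{theorem}[Continuity of the survival probability]\label{T:cont}
The function $\theta$ is upper semi-continuous on $[0,1]\times[0,\infty)$. It is continuous at each point of
\[
A:=\big\{(\alpha,\delta)\in[0,1)\times[0,\infty):\theta(\alpha+\eps,\delta+\eps)>0\mbox{ for some }0<\eps\leq1-\alpha\big\}.
\]
\end{theorem}

Theorem~\ref{T:hom} has a general counterpart, \cite[Theorem~27]{LS23}. It is proved there for $S=\{0,\ldots,n\}$ and maps with $|\Di(m)|=1$, restrictions that the authors expected to be unnecessary. The following version allows arbitrary local maps and any $S$ with a greatest element.\footnote{In \cite{LS23}, condition (i) is printed with the quantifiers over $N$ and $\eps$ interchanged. We state it in the form in which it is used there.}

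\begin{theorem}[General systems]\label{T:gen}
Assume that $\La$ is a group, that the rates are translation invariant, and that $S$ has a greatest element. Assume also that
\begin{enumerate}
\item $c_N:=\inf_{|x|\leq N}\P[\tau^x<\infty]>0$ for each $N<\infty$,
\item $\P[\Xb_{0,1}(e^a_0)\geq y]>0$ for all $a\in S\setminus\{0\}$ and $y\in\Sf$.
\end{enumerate}
Then the monotone dual started in any nontrivial homogeneous law converges in law to $\nuY$ as $t\to\infty$.
\end{theorem}

\subsection{Discussion}

Say that $x$ \emph{contains} $y$ if $x\geq\sigma_iy$ for some $i\in\La$. Theorems \ref{T:hom}, \ref{T:cont} and \ref{T:gen} all come from the following property of the forward process:
\begin{equation}\label{pat}
\P\big[X^x_t\neq\zero\mbox{ and $X^x_t$ does not contain }y\big]\underset{t\to\infty}{\longrightarrow}0\qquad(x,y\in\Sf).
\end{equation}
To prove convergence of the dual, one has to show that $\psi(X^x_t,Y_0)=1$ is likely when $X^x_t\neq\zero$. The proof in \cite{LS23}, which is the only earlier one we know of, follows Vasil'ev \cite{Vas69} and Harris \cite{Har76}. It conditions on $Y_0$, runs independent localised copies of the system in many disjoint regions, and applies H\"older's inequality to control the dependence between the different regions of $Y_0$. We condition on $X^x_t$ instead. It is then enough to find a single large pattern in $X^x_t$. The position of this pattern is independent of $Y_0$, so only the probability of one event for $Y_0$ enters, and the dependence within $Y_0$ plays no role.

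There are three further simplifications. First, $\Hi(\La)$ is a closed subset of $\{0,1\}^{\Sf}$, which replaces the study of the Hausdorff metric, of dual maps and of a backward evolution equation. Second, with $\oY$ defined by (\ref{oY}), convergence to $\nuY$ becomes convergence of random variables on one probability space, so no distribution determining classes and no theory of ordered topological spaces are needed. Third, Theorem~\ref{T:cont} follows from (\ref{pat}) by a restart argument, without any analysis of how invariant laws depend on the parameters.

Several ingredients are borrowed. The description of dual states by monotone functions, the notion of convergence in $\Hi(\La)$, and the formula for the marginals of $\nuY$ that we have turned into the definition (\ref{oY}) are from \cite{LS23}. The couplings in Lemma~\ref{L:coup} are variants of those used there. Composing random maps in reverse order to obtain pathwise convergence is familiar from coupling from the past \cite{PW96}. Lemma~\ref{L:grow} is the classical principle of extinction versus unbounded growth. Lemma~\ref{L:trials} is the argument of Blum and Hanson \cite{BH60} for averages along arbitrary sets in a mixing system. Restarting a surviving process from a large occupied set is a standard device for the contact process \cite{BG90}, and we claim no novelty for its use in a continuity proof; compare Salzano and Schonmann \cite{SS99}, who treat continuity of the survival probability of the contact process on general graphs.

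\subsubsection*{Outline}

Theorem~\ref{T:dual} is proved in Subsection~\ref{S:dual} and Theorem~\ref{T:upp} in Subsection~\ref{S:upp}. Subsection~\ref{S:hom} reduces convergence from homogeneous laws to (\ref{pat}) and proves Theorem~\ref{T:gen}. Theorems \ref{T:hom} and \ref{T:cont} are proved in Subsection~\ref{S:coop}.

\section{Proofs}\label{S:proofs}

\subsection{The dual process}\label{S:dual}

Let $\Mi$ be the set of monotone functions $\phi:\Sf\to\{0,1\}$ with $\phi(\zero)=0$. We give it the pointwise order and the topology of pointwise convergence.

\begin{lemma}[The dual space]\label{L:space}
The map $Y\mapsto\psi(\,\cdot\,,Y)|_{\Sf}$ is an order isomorphism and a homeomorphism from $\Hi(\La)$ onto $\Mi$. The space $\Hi(\La)$ is compact and metrisable, the set $\{(Y,Z):Y\leq Z\}$ is closed, and $\Ytop$ corresponds to the greatest element $x\mapsto1_{\{x\neq\zero\}}$ of $\Mi$.
\end{lemma}

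\begin{proof}
Each $Y\in\Hi(\La)$ is the set of minimal elements of $\{x\in\Sf:\psi(x,Y)=1\}$, so the map is injective. Given $\phi\in\Mi$, let $Y\in\Hi(\La)$ be the set of minimal elements of $\{\phi=1\}$. Only finitely many configurations lie below a finite one, so every $x$ with $\phi(x)=1$ lies above an element of $Y$. Since $\phi$ is monotone, $\psi(\,\cdot\,,Y)=\phi$ on $\Sf$. Thus the map is a bijection, and it is a homeomorphism by the definition of the topology. It is an order isomorphism because $Y\leq Z$ holds as soon as $\psi(y,Z)=1$ for all $y\in Y$.

The conditions $\phi(\zero)=0$ and $\phi(x)\leq\phi(x')$ for $x\leq x'$ are closed, so $\Mi$ is a closed subset of the compact metrisable space $\{0,1\}^{\Sf}$. The pointwise order is closed as well. Finally, $\Ytop$ is the set of minimal nonzero configurations.
\end{proof}

From now on we identify $\Hi(\La)$ with $\Mi$ and write $Y(x)$ for $\psi(x,Y)$.

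\begin{proof}[Proof of Theorem~\ref{T:dual}]
By Lemma~\ref{L:fin}, $Y\circ\Xb_{s,t}$ belongs to $\Mi$. Hence
\[
\Yb_{t,s}(Y):=Y\circ\Xb_{s,t}
\]
is the unique element of $\Hi(\La)$ for which (\ref{dual}) holds for finite $x$. Given any $x\in S^\La$, take finite $x_n$ increasing to $x$. Then $\Xb_{s,t}(x_n)$ increases to $\Xb_{s,t}(x)$, by monotonicity and continuity. Since the elements of a dual state $Z$ are finite configurations, $z_n\uparrow z$ implies $\psi(z_n,Z)\uparrow\psi(z,Z)$. So (\ref{dual}) passes from $x_n$ to $x$.

We have $Y_{t+r}=Y_t\circ\Xb_{u-t-r,u-t}$. The map $\Xb_{u-t-r,u-t}$ is independent of $(Y_s)_{0\leq s\leq t}$ and has the law of $\Xb_{-r,0}$. This is the Markov property with kernels $Q_r$. By Lemma~\ref{L:fin}~(ii), each coordinate $t\mapsto Y_t(x)=Y_0(\Xb_{u-t,u}(x))$ is left-continuous with right limits, and hence so is $t\mapsto Y_t$.

For the Feller property we must show that $Q_t(Y,\,\cdot\,)$, which is the law of $Y\circ\Xb_{0,t}$, is weakly continuous in $(Y,t)$. Let $(Y^n,t_n)\to(Y,t)$ and $x\in\Sf$. Almost surely $\om$ has no point at time $t$, so by Lemma~\ref{L:fin}~(i), for all large $n$,
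\[
Y^n(X^x_{t_n})=Y^n(X^x_t)=Y(X^x_t).
\]
Thus $Y^n\circ\Xb_{0,t_n}\to Y\circ\Xb_{0,t}$ almost surely, and hence in law.
\end{proof}

\subsection{The upper invariant law}\label{S:upp}

\begin{proof}[Proof of Theorem~\ref{T:upp}]
Since $\zero$ is a trap, $\Ytop\circ\Xb_{s,t}$ decreases as $t\to\infty$ to the element $\oY_s$ of $\Mi$ given by
\[
\oY_s(x)=1_{\{\Xb_{s,t}(x)\neq\zero\text{ for all }t\geq s\}}.
\]
As $\oY_0=\oY$, this proves that $Q_t(\Ytop,\,\cdot\,)$ converges to $\nuY$. Every $\oY_s$ has law $\nuY$, and $\oY_{-t}=\oY_0\circ\Xb_{-t,0}$ with $\oY_0$ independent of $\Xb_{-t,0}$. Hence $\nuY$ is invariant.

Let $Z$ be independent of $\om$ and have an invariant law $\nu$. Then $Z\circ\Xb_{0,t}$ has law $\nu$ and lies below $\Ytop\circ\Xb_{0,t}$. By compactness, the joint laws of these two variables have a weak cluster point as $t\to\infty$. It has marginals $\nu$ and $\nuY$, and it is concentrated on the closed set $\{(Y,Y'):Y\leq Y'\}$.
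\end{proof}

\subsection{Homogeneous initial laws}\label{S:hom}

In this subsection $\La$ is a group, the rates are translation invariant, and $S$ has a greatest element $\top$. We will twice use the fact that, by continuity of measure,
\begin{equation}\label{late}
\P[t<\tau^x<\infty]\underset{t\to\infty}{\longrightarrow}0\qquad(x\in\Sf).
\end{equation}

\begin{proposition}[One pattern suffices]\label{P:pat}
Assume (\ref{pat}). If $Y_0$ is independent of $\om$ and has a nontrivial homogeneous law, then $Y_0\circ\Xb_{0,t}\to\oY$ in probability as $t\to\infty$. In particular, the monotone dual started in $Y_0$ converges in law to $\nuY$.
\end{proposition}

\begin{proof}
Fix $\eps>0$. Let $y_n$ be $\top$ on $\La_n$ and zero elsewhere, where the finite sets $\La_n$ increase to $\La$. The events $\{Y_0(y_n)=0\}$ decrease to the null event $\{Y_0=\emptyset\}$. So there is a finite $y$ with $\P[Y_0(y)=0]\leq\eps$. If a deterministic configuration $z$ contains $y$, say $z\geq\sigma_iy$, then by homogeneity
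\[
\P[Y_0(z)=0]\leq\P[Y_0(\sigma_iy)=0]=\P[Y_0(y)=0]\leq\eps.
\]
Let $x\in\Sf$. Since $X^x_t$ is independent of $Y_0$, the probability that $X^x_t$ contains $y$ and $Y_0(X^x_t)=0$ is at most $\eps$. Distinguishing the cases $\oY(x)=0$ and $\oY(x)=1$, we obtain
\[
\P\big[Y_0(X^x_t)\neq\oY(x)\big]\leq\P[t<\tau^x<\infty]+\P\big[X^x_t\neq\zero,\ X^x_t\mbox{ does not contain }y\big]+\eps.
\]
The first two terms on the right tend to zero by (\ref{late}) and (\ref{pat}). So each of the countably many coordinates of $Y_0\circ\Xb_{0,t}$ converges in probability to the corresponding coordinate of $\oY$. The last claim holds because $Y_t$ has the law of $Y_0\circ\Xb_{0,t}$.
\end{proof}

To verify (\ref{pat}) we show that a surviving process is large, and that a large configuration has many chances to produce a given pattern.

\begin{lemma}[Extinction versus unbounded growth]\label{L:grow}
Under condition (i) of Theorem~\ref{T:gen}, $\P[0<|X^x_t|\leq N]\to0$ as $t\to\infty$, for all $x\in\Sf$ and $N<\infty$.
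\end{lemma}

\begin{proof}
The Markov property gives $c_N\,\P[0<|X^x_t|\leq N]\leq\P[t<\tau^x<\infty]$. Now use (\ref{late}).
\end{proof}

Put $T_i\om:=\{(T_im,t):(m,t)\in\om\}$, which has the same law as $\om$. For an event $E$ determined by $\om$, let $E_i$ be the event that $E$ holds for $T_i^{-1}\om$. By uniqueness in Theorem~\ref{T:graph}, the flow built from $T_i^{-1}\om$ is $\sigma_i^{-1}\circ\Xb_{s,t}\circ\sigma_i$.

\begin{lemma}[Many trials]\label{L:trials}
If $\P[E]>0$, then for each $\eps>0$ there is an $N<\infty$ such that $\P[\bigcup_{i\in\Gamma}E_i]\geq1-\eps$ for all finite $\Gamma\subset\La$ with $|\Gamma|\geq N$.
\end{lemma}

\begin{proof}
Write $\om_\Delta:=\{(m,t)\in\om:\Di(m)\subset\Delta\}$ and fix $\eta>0$. By martingale convergence, there is a finite $\Delta\subset\La$ such that $f(\om):=\P[E\mid\om_\Delta]$ satisfies $\|1_E-f\|_2\leq\eta$. The variable $f_i:=f(T_i^{-1}\om)$ takes values in $[0,1]$, has mean $\P[E]$, depends only on $\om_{i\Delta}$, and satisfies $\|1_{E_i}-f_i\|_2\leq\eta$. The sets $\Di(m)$ are nonempty, so $f_i$ and $f_j$ are independent unless $i\Delta$ meets $j\Delta$. For given $i$ this happens for at most $|\Delta|^2$ sites $j$. Hence the average of the $f_i$ over $\Gamma$ has variance at most $|\Delta|^2/|\Gamma|$, and
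\[
\P[E]\cdot\P\Big[\bigcap_{i\in\Gamma}E_i^{\rm c}\Big]^{1/2}\leq\Big\|\P[E]-\frac1{|\Gamma|}\sum_{i\in\Gamma}1_{E_i}\Big\|_2\leq\eta+\frac{|\Delta|}{|\Gamma|^{1/2}}.
\]
Take first $\eta$ small and then $|\Gamma|$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:gen}]
By Proposition~\ref{P:pat} it suffices to prove (\ref{pat}). Fix $x,y\in\Sf$ and $\eps>0$. By condition (ii), the finitely many events $E^a:=\{\Xb_{0,1}(e^a_0)\geq y\}$ with $a\in S\setminus\{0\}$ have positive probability. Choose $N$ as in Lemma~\ref{L:trials} for all of them, and note that $E^a_i=\{\Xb_{0,1}(e^a_i)\geq\sigma_iy\}$.

A finite configuration $z$ with $|z|>N|S|$ takes some value $a\neq0$ on a set $\Gamma$ of at least $N$ sites. By monotonicity, $X^z_1$ contains $y$ on the event $\bigcup_{i\in\Gamma}E^a_i$, which has probability at least $1-\eps$. The Markov property at time $t$ now gives
\[
\P\big[X^x_{t+1}\neq\zero,\ X^x_{t+1}\mbox{ does not contain }y\big]\leq\P\big[0<|X^x_t|\leq N|S|\big]+\eps,
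\]
and Lemma~\ref{L:grow} completes the proof.
\end{proof}

\subsection{The cooperative contact process}\label{S:coop}

\begin{lemma}[Patterns appear]\label{L:coop}
The cooperative contact process satisfies (\ref{pat}) whenever $(\alpha,\delta)\neq(1,0)$.
\end{lemma}

\begin{proof}
If $\delta>0$, then condition (i) of Theorem~\ref{T:gen} holds. Indeed, let $|x|\leq N$. With probability at least $(1-e^{-\delta})^Ne^{-(2d+1)N}$, during $(0,1]$ every occupied site of $x$ has a death event, while these sites and their neighbours have no birth events. In that case $X^x_1=\zero$.

If $\alpha<1$, then condition (ii) holds. Indeed, choose distinct sites $j_0=0,j_1,\ldots,j_n$ that include the occupied sites of $y$, such that each $j_k$ with $k\geq1$ is adjacent to an earlier site $i_k$ of the list. With positive probability, during $(0,1]$ the maps ${\tt bra}_{i_1j_1},\ldots,{\tt bra}_{i_nj_n}$ occur in this order and no site of the list has a death event. In that case $X^{e_0}_1\geq y$.

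For $\alpha<1$ and $\delta>0$, the proof of Theorem~\ref{T:gen} therefore yields (\ref{pat}). For $\alpha<1$ and $\delta=0$, nothing dies and every branching map occurs at arbitrarily late times. So if $x\neq\zero$, each site is eventually occupied for ever, and (\ref{pat}) follows. For $\alpha=1$ and $\delta>0$, the process never leaves a box that contains the occupied sites of $x$, because a site outside a box has at most one neighbour inside it. Then $|X^x_t|$ is bounded by a constant, and Lemma~\ref{L:grow} gives $\P[X^x_t\neq\zero]\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:hom}]
Combine Proposition~\ref{P:pat} and Lemma~\ref{L:coop}.
\end{proof}

We now construct the processes for all parameters $p=(\alpha,\delta)$ on one probability space. Give each birth event, besides its pair $(i,i')$, an independent uniform label $u\in[0,1]$. Independently for each site $j$, take a unit intensity Poisson set of \emph{death marks} $(t,v)\in\R\times[0,\infty)$. For the parameter $p$, a birth event at $j$ is read as ${\tt coop}_{ii'j}$ if $u<\alpha$ and as ${\tt bra}_{ij}$ otherwise. A death mark at $j$ is read as ${\tt dth}_j$ if $v<\delta$ and is ignored otherwise. Let $X^{x,p}$ be the resulting process started in a finite $x$. We order parameters coordinatewise.

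\begin{lemma}[Coupling]\label{L:coup}
Let $x\in\Sf$.
\begin{enumerate}
\item If $p\leq q$, then almost surely $X^{x,p}_t\geq X^{x,q}_t$ for all $t\geq0$.
\item If $p_n\to p$ and $t\geq0$, then almost surely $X^{x,p_n}_t=X^{x,p}_t$ for all large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
All maps are monotone, ${\tt coop}_{ii'j}\leq{\tt bra}_{ij}$, and ${\tt dth}_j$ lies below the identity. So the inequality in (i) is preserved at each jump of either path, and there are finitely many jumps in bounded intervals.

For (ii), let $p=(\alpha,\delta)$ and let $B$ be the finite set of sites that $X^{x,p}$ occupies up to time $t$, together with their neighbours. Events and marks at sites outside $B$ fix every state visited by $X^{x,p}$ up to time $t$, however they are read. In $B\times(0,t]$ there are finitely many birth events and finitely many death marks with $v<\delta+1$, and almost surely none has $u=\alpha$ or $v=\delta$. For large $n$, all events and marks in $B\times(0,t]$ are therefore read in the same way for $p_n$ and for $p$. Then $X^{x,p}$ solves (\ref{evo}) on $[0,t]$ for the parameter $p_n$, and (ii) follows from uniqueness.
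\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:cont}]
We have $\theta(p)=\inf_t\P[X^{e_0,p}_t\neq\zero]$. By Lemma~\ref{L:coup}~(ii) this is an infimum of continuous functions of $p$, so $\theta$ is upper semi-continuous.

It remains to prove lower semi-continuity at a point $p=(\alpha,\delta)\in A$. Choose $q=(\alpha+\eps,\delta+\eps)$ with $\theta(q)>0$, and fix $\eta\in(0,1)$. Apply Lemma~\ref{L:trials} with parameter $q$ to the event $E=\{\tau^{e_0}=\infty\}$, for which $E_i=\{\tau^{e_i}=\infty\}$. By monotonicity, we obtain an $N$ such that $X^{z,q}$ survives with probability at least $1-\eta$ for all finite $z$ with $|z|\geq N$. By Lemma~\ref{L:coup}~(i), the same is true for every parameter $p'\leq q$, and these parameters form a neighbourhood of $p$. For such $p'$, the Markov property gives
\[
\theta(p')\geq(1-\eta)\,\P\big[|X^{e_0,p'}_t|\geq N\big]\qquad(t\geq0).
\]
Hence, by Lemma~\ref{L:coup}~(ii),
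\[
\liminf_{p'\to p}\theta(p')\geq(1-\eta)\,\P\big[|X^{e_0,p}_t|\geq N\big]\qquad(t\geq0).
\]
Since $\alpha<1$, Lemma~\ref{L:coop} applies to $p$. Using (\ref{pat}) with a pattern $y$ of size $N$, we see that the probability on the right tends to $\theta(p)$ as $t\to\infty$. Finally, let $\eta\downarrow0$.
\end{proof}

\appendix

\section{Appendix}

\subsection{Finite systems}\label{A:fin}

\begin{proof}[Proof of Lemma~\ref{L:fin}]
Let $K$ be the supremum in (\ref{sum}), let $x\in\Sf$, and suppose that $m(x)(j)\neq x(j)$. If $x(j)\neq0$, then $j$ is a nonzero site of $x$ that lies in $\Di(m)$. If $x(j)=0$, then $m(x)(j)\neq m(\zero)(j)$. Changing $x$ into $\zero$ one site at a time, we then find an $i\neq j$ with $x(i)\neq0$ and $(i,j)\in\Ri(m)$. It follows that
\begin{equation}\label{rate}
\sum_{m\in\Gi}r_m\big|\{j:m(x)(j)\neq x(j)\}\big|\leq K|x|.
\end{equation}
In particular, almost surely each of the countably many sets
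\[
J_x:=\{t:(m,t)\in\om\mbox{ for some $m$ with }m(x)\neq x\}\qquad(x\in\Sf)
\]
is locally finite. If $J_x\cap(s,s']=\emptyset$, then the constant path $x$ solves (\ref{evo}) on $[s,s']$. Therefore
\begin{equation}\label{wait}
\Xb_{s,t}(x)=x\quad(s\leq t\leq s')\qquad\mbox{and}\qquad\Xb_{s,t}(x)=\Xb_{s',t}(x)\quad(t\geq s').
\end{equation}
This proves (ii).

For deterministic $s$, build a path $X$ from $X_s=x$ jump by jump: in state $z$, wait for the next time in $J_z$ and apply the corresponding map. This is a Markov chain on $\Sf$. By (\ref{rate}), in state $z$ both its jump rate and the drift of $|X|$ are at most $K|z|$. Let $\rho_n$ be the first time at which $|X|\geq n$. The jump rates are bounded before $\rho_n$, so Dynkin's formula and Gronwall's lemma give
\[
n\,\P[\rho_n\leq t]\leq\E\big[|X_{t\wedge\rho_n}|\big]\leq|x|e^{K(t-s)}.
\]
Hence the chain does not explode. Its path solves (\ref{evo}), so it equals $t\mapsto\Xb_{s,t}(x)$. This proves (i) almost surely for all rational $s$ and all $x\in\Sf$. For real $s$, use (\ref{wait}) with a rational $s'>s$ such that $J_x\cap(s,s']=\emptyset$.

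Since $J_{\zero}=\emptyset$, we have $\Xb_{s,t}(\zero)=\zero$. If $x\leq x'$, then by (i) the two paths have finitely many jumps in $(s,t]$. Whenever one of them jumps, the same monotone map is applied to both, so they stay ordered. This proves (iii).
\end{proof}

\end{document}
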